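\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Three Eulerian cycles and complexity]{Three Eulerian cycles and the complexity of $3$-manifolds via mod $2$ homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We give an elementary proof of the theorem of Fominykh, Malyutin and
Shumakova~\cite{FMS21} on the $3$-manifolds encoded by triples of Eulerian
cycles (Theorem~\ref{main} below). Their computation of complexity rests on
Matveev's theorem~\cite[Theorem 2.2.4]{Mat07}, which replaces a minimal spine
by a special one. That theorem needs irreducibility, boundary irreducibility
and the absence of essential annuli, and these are deduced from hyperbolicity.
We remove this whole chain of results. The vertices of an arbitrary almost
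simple spine are counted directly, using only mod~$2$ homology and duality.
In particular, the computation needs no geometry and no restriction on the
size of the graph.

The three mod~$2$ cycles that we use already appear in~\cite{FMS21}, and such
triples serve to bound complexity in~\cite{JRT13}. For a special spine, our
count reduces to the bound of Nigomedyanov and Fominykh~\cite{NF23} by the
first mod~$2$ Betti number. Testing a spine along curves in its nonsingular
part is an idea from the proof of Matveev's theorem. The new ingredient is
Lemma~\ref{carry} and its use for spines that are not special.

Let $G$ be a connected $4$-regular graph with $n$ vertices; multiple edges
are allowed. At each vertex, an Eulerian cycle divides the four half-edges
into two pairs. A \emph{framing} of~$G$ is a triple
$\theta=\{C_1,C_2,C_3\}$ of pairwise compatible Eulerian cycles, that is,
cycles giving three different pairings at every vertex. A graph with a
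framing is \emph{$3$-Eulerian}. Attaching a disc $D_i$ to $G$ along each
$C_i$ gives a polyhedron $P(G,\theta)$.

A compact polyhedron is \emph{almost simple} if the link of each point embeds
in the complete graph~$K_4$. The points with link $K_4$ are its \emph{true
vertices}. The \emph{Matveev complexity} of a compact $3$-manifold $M$ with
boundary is the least number of true vertices of an almost simple
\emph{spine}, a subpolyhedron of the interior onto which $M$ collapses. An
ideal triangulation with $m$ tetrahedra is dual to a special (hence almost
simple) spine with $m$ true vertices, and a special spine determines its
manifold~\cite[Chapter~1]{Mat07}. All homology and cohomology groups have
coefficients in~$\mathbb{Z}_2$.

\begin{lemma}\label{build}
$P=P(G,\theta)$ is the spine dual to an ideal triangulation $T=T(G,\theta)$
of a compact $3$-manifold $M=M(G,\theta)$ with connected boundary. This
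triangulation has $n$ tetrahedra and three edges, each of valence~$2n$.
\end{lemma}

\begin{proof}
For each vertex of $G$ take a tetrahedron, and label its faces by the
half-edges at that vertex. Give the common edge of two faces colour $i$ if
$C_i$ pairs their labels. Opposite edges have the same colour, so all three
colours occur in each face and at each corner. For each edge of~$G$, glue the
faces labelled by its two halves, matching colours.

Going around an edge of colour $i$ means following $C_i$, so the $2n$ edges
of this colour become a single edge. It is not glued to itself in reverse.
Indeed, let $j,k$ be the other colours, and in every face direct side $i$
from side $j$ to side~$k$. The gluings respect these directions, the two
faces of a tetrahedron at an edge direct it oppositely, and $2n$ is even.
Thus the truncated tetrahedra form a manifold~$M$, with dual spine~$P$.

Each component of $\partial M$ contains an end of each of the three edges.
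If $\partial M$ were disconnected, it would therefore have exactly two
components, and every edge would join one to the other. This is impossible
for the three sides of a face.
\end{proof}

\begin{lemma}\label{carry}
We have $\dim H_1(M)=n$ and $\dim H_2(M)=2$. If a subpolyhedron $X\subset M$
contains a $2$-cycle that is nonzero in $H_2(M)$, then $H_1(X)\to H_1(M)$ is
onto.
\end{lemma}

\begin{proof}
The three discs of $P$ have the same mod~$2$ boundary, namely the sum $[G]$
of all edges. So $H_1(M)=H_1(G)/\langle[G]\rangle$ has dimension $n$, and the
nonzero classes of $H_2(M)$ are those of the three polyhedra
$F=G\cup D_i\cup D_j$. Each $F$ is a closed surface, since two different
pairings of four half-edges form a $4$-cycle. Also
$H_1(F)=H_1(G)/\langle[G]\rangle$, so the inclusion $F\subset M$ induces
isomorphisms on $H_1$ and~$H^1$. By Poincar\'e duality in~$F$, every class in
$H_1(M)$ is then a cap product $x\cap[F]$ with $x\in H^1(M)$. If $[F]$ can be
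represented in~$X$, so can $x\cap[F]$.
\end{proof}

\begin{theorem}\label{main}
For every framing $\theta$ of an $n$-vertex graph $G$ the following hold.
\begin{enumerate}
\item If $n\ge4$, then $M(G,\theta)$ has a hyperbolic metric in which its
boundary, a connected surface, is totally geodesic.
\item $M(G,\theta)$ has Matveev complexity $n$.
\item No ideal triangulation of $M(G,\theta)$ has fewer tetrahedra than
$T(G,\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use the standard construction, as in~\cite{FMP03,FMS21}. For
$0<\alpha<\pi/3$ there is a compact truncated tetrahedron in $\mathbb{H}^3$
that has full tetrahedral symmetry, dihedral angles $\alpha$ between its
hexagons, and right angles between its triangles and hexagons~\cite{Fuj90}.
Give every tetrahedron of $T$ this shape, with $\alpha=\pi/n$. By symmetry,
the gluings are realized by isometries. By Lemma~\ref{build}, the angle
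around each edge is $2\pi$ and $\partial M$ is connected. The right angles
make $\partial M$ totally geodesic.

(2) The spine $P$ has $n$ true vertices. Let $Q$ be any almost simple spine
of~$M$. Triangulate it, and collapse triangles through free edges for as long
as possible; this creates no true vertices. Now each edge lies in $0$, $2$ or
$3$ triangles, and in the last case we call it \emph{triple}. The link of a
vertex embeds in $K_4$ and has no points of degree~$1$. So it has $0$, $2$ or
$4$ points of degree~$3$, and if it has four, it is all of~$K_4$. Hence the
triple edges form a graph with degrees $2$ and~$4$, whose vertices of
degree~$4$ are true vertices of~$Q$. A component $\Gamma$ of this graph with
$k$ such vertices has $\dim H_1(\Gamma)=k+1$. To prove $k\ge n$ for some
$\Gamma$, it suffices to find one for which $H_1(\Gamma)\to H_1(Q)$ is onto
and has nonzero kernel.

\emph{The choice of $\Gamma$.} By Lemma~\ref{carry}, $Q$ has exactly three
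nonzero simplicial $2$-cycles $S_1$, $S_2$ and $S_3=S_1+S_2$. We regard them
as subcomplexes. No triangle lies in all three, and by the same lemma
\begin{equation}\tag{$*$}
\text{every class in $H_1(Q)$ can be represented in each $S_i$.}
\end{equation}
Any two cycles $S_i,S_j$ share a triangle. Indeed, $H_2(M)\to
H_2(M,\partial M)$ is injective because $\partial M$ is connected. By
duality, some class in $H_1(M)$ has odd intersection number with~$S_i$.
Representing it in~$S_j$, we see that $S_i$ and $S_j$ have a common vertex.
Each of them contains a circle in the link of this vertex, and any two
circles in $K_4$ share an edge.

It follows that each $S_i$ is connected, since its components are cycles.
It also follows that the sum $A$ of the triangles common to $S_1$ and $S_2$
is not a cycle, since it is nonzero and shares no triangle with~$S_3$. An
edge of $\partial A$ lies in a triangle of each of the chains $A$, $S_1-A$
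and $S_2-A$, which have no triangles in common. So it is triple and belongs
to all three~$S_i$. Let $\Gamma$ be a component containing an edge
of~$\partial A$.

\emph{The map is onto.} Let $N$ be a small regular neighbourhood of $\Gamma$
in~$Q$, and let $W$ be a component of the closure of $Q\setminus N$. We claim
that $W$ misses some~$S_i$. The frontier of $N$ avoids all vertices and
triple edges, and consists of two-sided circles and points. Away from the
vertices and triple edges, membership in $S_i$ is locally constant, and no
point lies in all three cycles. So a component $\gamma$ of $W\cap N$ misses
some~$S_i$. If $W\cap N$ had another component, a loop running through $W$
and $N$ would cross $\gamma$ exactly once. Such a loop is not homologous to a
cycle in~$S_i$, contrary to~$(*)$. Thus $\gamma$ is the whole frontier
of~$W$. Since $S_i$ is connected, meets $\Gamma$ and misses~$\gamma$, it
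misses~$W$, as claimed.

By~$(*)$, every class in $H_1(Q)$ can now be moved off any given~$W$. So all
its coordinates in $H_1(Q,N)=\bigoplus_W H_1(W,W\cap N)$ vanish, and it comes
from $H_1(N)=H_1(\Gamma)$.

\emph{The kernel is nonzero.} The cycle $\partial A$ lies in all three $S_i$,
so it misses every~$W$. As it consists of triple edges, it lies in~$\Gamma$.
It is nonzero in $H_1(\Gamma)$ and bounds in~$Q$. This proves~(2).

(3) Apply (2) to the spine dual to an ideal triangulation.
\end{proof}

For completeness we also derive the two remaining theorems of~\cite{FMS21}.
For the first, we follow the argument given there.

\begin{theorem}\label{rigid}
Two framed graphs, each with at least four vertices, give homeomorphic
manifolds exactly when they are isomorphic.
\end{theorem}

\begin{proof}
By Mostow rigidity, homeomorphic compact hyperbolic $3$-manifolds with
totally geodesic boundary are isometric. Since $P$ determines $(G,\theta)$,
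it suffices to recover $P$ from the metric constructed above.

Place $P$ symmetrically, so that in each tetrahedron it consists of the
points with at least two nearest truncation triangles. Let $f(x)$ be the
distance from $x$ to a nearest triangle, measured in a tetrahedron
containing~$x$. By symmetry, $f$ is well defined on~$M$. It is $1$-Lipschitz,
vanishes on $\partial M$, and is realized by paths to $\partial M$, so it is
the distance to~$\partial M$. It decreases at unit speed along any shortest
path to~$\partial M$. Such a path is therefore the perpendicular dropped
within a tetrahedron to a nearest triangle. If $x$ lies on a hexagon, this
perpendicular stays in the hexagon and is shared with the adjacent
tetrahedron. Hence $P$ is the set of points having more than one shortest
path to~$\partial M$.
\end{proof}

Let $\mathscr{M}_n$ be the set of homeomorphism types of the manifolds
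$M(G,\theta)$ of complexity~$n$. The lower bound for $|\mathscr{M}_n|$
in~\cite{FMS21} uses Jackson's theorem on compatible Eulerian cycles and the
asymptotic results of Wormald and Bollob\'as on regular graphs. A direct
induction avoids all three and gives a larger bound.

\begin{theorem}
For $n\ge6$,
$$\frac{2^n\,n!}{46080\,n^7}\le|\mathscr{M}_n|<4^n\,n!.$$
In particular, $|\mathscr{M}_n|>n!$ for all large~$n$.
\end{theorem}

\begin{proof}
By Theorems~\ref{main} and~\ref{rigid}, we must count framed $n$-vertex
graphs up to isomorphism. The upper bound is obtained as in~\cite{FMS21}. The
pair $(G,C_1)$ is given by one of the $(2n)!/(2^n n!)$ pairings of $2n$
positions along~$C_1$. At each vertex at most two choices remain for $C_2$
and~$C_3$. The total is at most $(2n)!/n!<4^n n!$.

Let $a_m$ count the simple graphs on $m$ labelled vertices with an ordered
framing. The cyclic word $015423402135$ and its translates by $2$ and $4$
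modulo~$6$ frame the octahedron graph, so $a_6\ge1$.

Take a framed graph counted by~$a_m$, and orient its three cycles. The
\emph{type} of an edge records which pairs of cycles traverse it in the same
direction. Any two edges at a vertex are consecutive in some cycle. If they
have the same type, then $C_1$ also enters along one and leaves along the
other. So at most two edges at a vertex have a given type. Of the $2m-7$
edges disjoint from a given edge, at most $m-2$ thus have its type. This
gives at least $m(m-5)$ unordered pairs of disjoint edges of different types.

Identify the midpoints of such a pair to a new vertex~$v$. The new graph is
simple, and the three cycles give the same pairing at~$v$. For each cycle,
exactly one other pairing at $v$ keeps it Eulerian, the one joining the two
incoming half-edges. Call this change a \emph{switch}; it is Kotzig's
transformation~\cite{Kot68}. Since the two edges have different types, the
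three switches do not all give the same pairing. Hence there are two ways to
obtain a framing by switching two of the cycles. The result determines the
initial data, because the unswitched cycle is the only one whose pairing at
$v$ is obtained by switching each of the other two. Therefore
$a_{m+1}\ge2m(m-5)a_m$, and
$$|\mathscr{M}_n|\ge\frac{a_n}{3!\,n!}\ge\frac{2^{n-6}(n-6)!}{720\,n}
\ge\frac{2^n\,n!}{46080\,n^7}.\qedhere$$
\end{proof}

\begin{thebibliography}{9}

\bibitem{FMS21}
E. Fominykh, A. Malyutin, E. Shumakova,
$3$-manifolds represented by $4$-regular graphs with three Eulerian cycles,
\textit{Russian Math. Surveys}, \textbf{76}:6 (2021), 1143--1145;
arXiv:2105.06281.

\bibitem{Mat07}
S. Matveev,
\textit{Algorithmic topology and classification of $3$-manifolds}, 2nd ed.,
Springer, Berlin, 2007.

\bibitem{JRT13}
W. Jaco, J. H. Rubinstein, S. Tillmann,
$\mathbb{Z}_2$-Thurston norm and complexity of $3$-manifolds,
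\textit{Math. Ann.}, \textbf{356}:1 (2013), 1--22.

\bibitem{NF23}
D. D. Nigomedyanov, E. A. Fominykh,
A lower bound for triangulation complexity for compact $3$-manifolds with
boundary,
\textit{Russian Math. Surveys}, \textbf{78}:5 (2023), 955--957.

\bibitem{FMP03}
R. Frigerio, B. Martelli, C. Petronio,
Complexity and Heegaard genus of an infinite class of compact $3$-manifolds,
\textit{Pacific J. Math.}, \textbf{210}:2 (2003), 283--297.

\bibitem{Fuj90}
M. Fujii,
Hyperbolic $3$-manifolds with totally geodesic boundary which are decomposed
into hyperbolic truncated tetrahedra,
\textit{Tokyo J. Math.}, \textbf{13}:2 (1990), 353--373.

\bibitem{Kot68}
A. Kotzig,
Eulerian lines in finite $4$-valent graphs and their transformations,
\textit{Theory of Graphs (Tihany, 1966)}, Academic Press, New York, 1968,
219--230.

\end{thebibliography}
\end{document}
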